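# Permanent memory of firing patterns in balanced neural networks with inhibitory hubs and synaptic plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heterogeneous mean-field dynamics of leaky integrate-and-fire neurons with short-term plasticity. Simulations of this model have shown a long but finite memory of stimuli near a particular fraction of inhibitory hubs. We prove that at this fraction the memory of weak stimuli is permanent. The network has an infinite-dimensional family of periodic states, and under a single condition every smooth positive firing profile in the family is nonlinearly stable. We verify the condition for the main parameter set of the simulations, at full coupling strength. A weak stimulus moves the network along the family by an amount that we compute. For an imbalance $\epsilon$, the memory lasts at least a time of order $|\epsilon|^{-\beta}$ for every $\beta<1/2$. In- and out-degrees may have any bounded joint distribution.

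## I. INTRODUCTION

A neural population can hold a trace of its input in the relative timing of its spikes. Recurrent interactions tend to erase this trace, because they pull the population towards a preferred level of synchrony. Inhibition and connectivity both shape this process, and highly connected inhibitory cells are known to organize synchrony in the developing hippocampus [1].

Bertolotti, Burioni, di Volo and Vezzani [2] examined these ingredients in leaky integrate-and-fire (LIF) networks with Tsodyks–Uziel–Markram (TUM) synapses [3], using the heterogeneous mean-field (HMF) equations of Ref. [4]. They derived the inhibitory fraction at which the fields of a synchronous state cancel. Near this balance they found numerically that a stimulus is remembered about twenty times longer than elsewhere. They left open the case of unequal in- and out-degrees. To our knowledge, this memory has remained a numerical finding.

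Analytical work on related models deals mainly with single states. The linear stability of asynchronous and splay states is well understood [5,6]. Cormier, Löcherbach and Schmutz recently proved a spectral criterion for the local exponential stability of stationary states of stochastic neurons with synaptic depression [7]. Continua of states with vanishing mean field are familiar for sinusoidally coupled oscillators [8], and balance has been proposed as a way to store firing rates [9].

In this paper we show that the balanced network is an infinite-dimensional continuous attractor. Any smooth positive firing profile can be held forever, and a weak stimulus changes the stored profile in a computable way. We also prove that the memory time diverges as balance is approached. The out-degrees determine where balance occurs, while the in-degrees enter the condition for stability.

The main difficulty is that there are infinitely many neutral directions and no spectral gap. Our linear estimate adapts the multiplier method of feedback theory [10]. Our nonlinear estimate follows the strategy of time-weighted energies developed for weakly dissipative and stratified systems [11,12].

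In Sec. II we define the model, and in Sec. III we describe the balanced states and state the result. Section IV treats the linearized dynamics and checks the stability condition. Section V contains the nonlinear proof. In Sec. VI we show how stability can be lost, and Sec. VII gives our conclusions.

## II. FROM THE HMF MODEL TO SPIKE TIMES

We work in the continuum limit of the HMF model, where each class of neurons has a density of firing phases. A class $c$ specifies a type $*\in\{E,I\}$, the degrees $k_{in},k_{out}$, and a stimulus $I_c(t)$. Its gain $\kappa_c=gk_{in}/\langle k\rangle$ is bounded, and its potentials obey

$$\dot v=a-v+\kappa_cY_*(t)+I_c(t),\tag{1}$$

with a spike and a reset to $0$ at $v=1$. For $a>1$ an isolated neuron has period $T=\ln[a/(a-1)]$. We write $q=e^{-T}$ and $\tau=\tau_{in}$. The delay operator is $Sf(t)=f(t-T)$, and $\nabla=1-S$.

At a synapse onto a neuron of type $\dagger$, a spike activates the amount $ux$ of resources, where $x$ is the available fraction. Both factors are taken just before the spike, as in Ref. [4]. Active resources become inactive at rate $1/\tau$, and inactive ones recover at rate $1/\tau_r^\dagger$. For $\dagger=E$ we have $u=U$. For $\dagger=I$, the variable $u$ decays at rate $1/\tau_f$ and jumps by $U(1-u)$ at each spike.

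Let $A_\dagger$ be the amount released per spike in a train of period $T$. A class-$c$ neuron that fires at time $t$ releases $A_\dagger[1+\alpha_c^\dagger(t)]$, which defines $\alpha_c^\dagger$.

Let $f_*$ be the fraction of neurons of type $*$. We denote by $\mathbb E_*$ the plain average over that population and by $\langle\cdot\rangle_*$ the average weighted by $k_{out}$. The network is balanced when

$$f_E\,\mathbb E_E[k_{out}]=f_I\,\mathbb E_I[k_{out}].\tag{2}$$

Define the signed measure $\nu$ by $\int F\,d\nu=(\langle F\rangle_E-\langle F\rangle_I)/2$. If $r_c(t)$ is the firing rate of class $c$, the fields satisfy

$$(\partial_t+1/\tau)Y_\dagger=A_\dagger\int r_c(1+\alpha_c^\dagger)\,(d\nu+\epsilon\chi\,d\nu_1).\tag{3}$$

At balance $\epsilon=0$. A departure of $f_I$ from its balance value $f_I^B$ is represented, at fixed gains, by a signed measure $\nu_1$ of total variation at most one and by $\epsilon=O(|f_I-f_I^B|)$. The smooth function $\chi$ switches this departure on during $0\le t\le1$.

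Define $X_\dagger$ and $\iota_c$ by $(\partial_t+1)X_\dagger=Y_\dagger$ and $(\partial_t+1)\iota_c=I_c$, and put $Z_c=\kappa_cX_*+\iota_c$. Suppose a neuron fires at time $t$, and write its previous firing time as $\sigma_c(t)=t-T+\ell_c(t)$. As long as the inputs are small, integrating Eq. (1) gives

$$\ell_c=\ln\Big(1+\frac{Z_c}{a-1}\Big)-\ln\Big(1+\frac{Z_c\circ\sigma_c}{a}\Big)=\frac{1-qS}{a-1}Z_c+Q_c,\tag{4}$$

where the remainder $Q_c$ is quadratic.

The synaptic state $\mathbf x_c(t)$ of this neuron obeys a smooth recursion,

$$\mathbf x_c=\Phi(\mathbf x_c\circ\sigma_c,\,T-\ell_c).\tag{5}$$

At the periodic point, the Jacobian of $\Phi$ in the state is block triangular. The resources evolve by a primitive stochastic matrix and $u$ by a contraction, so its spectral radius is less than one. To first order, therefore, $\alpha_c^\dagger=-b_\dagger(S)\ell_c$, where the power series $b_\dagger(z)$ has exponentially decaying coefficients.

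## III. BALANCE REGIME

Let $\epsilon=0$. Choose any $T$-periodic rates $\rho_c\ge0$, each with unit integral over a period, such that

$$\langle\rho_c\rangle_E=\langle\rho_c\rangle_I=:\rho(t).$$

With all synapses in their periodic regime, the right side of Eq. (3) vanishes. Hence $Y_E=Y_I=0$, and we have an exact solution. We call it a *balanced state* with profile $\rho$. The synchronous state of Ref. [2] corresponds to a delta-function profile.

A balanced state is *regular* if it has the following properties:

- The $\rho_c$ are smooth, uniformly in $c$.
- The profile $\rho$ is positive.
- Phases are uncorrelated with gains: $\langle\kappa_c\rho_c\rangle_*=\langle\kappa\rangle_*\,\rho$.

Every smooth positive profile is realized by a regular state, for example with $\rho_c=\rho$. There are also regular states in which 30% of the excitatory neurons fire inside an arbitrarily narrow window.

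The effective couplings are

$$J_*=\tfrac12A_*\langle\kappa\rangle_*=\frac{gA_*f_*\,\mathbb E_*[k_{in}k_{out}]}{\langle k\rangle^2},\qquad G=J_I-J_E,\qquad\bar\gamma=\frac{G}{T(a-1)}.$$

With $z=e^{-sT}$, $Gb=J_Ib_I-J_Eb_E$ and $\mathcal D(s)=(s+1)(s+1/\tau)$, define

$$P(s)=\frac{s-(1-z)b(z)}{\mathcal D(s)},\qquad\Gamma(s)=\frac{1-z}{1-qz}.$$

**Condition (H).** We have $G>0$, and there is $c_0>0$ such that, on the half-plane $\operatorname{Re}s\ge0$,

$$\operatorname{Re}\,[\Gamma/\bar\gamma+P]>0\quad(s\ne0),\qquad\operatorname{Re}P\ge c_0|s|^{-2}\quad(|\operatorname{Im}s|\ge\pi/T).$$

This condition does not involve the profile. For static synapses $b=0$ and $1/P=s+1+1/\tau+1/(\tau s)$, so (H) reduces to $G>0$ at any coupling strength. If also $A_E=A_I$, it says that $\langle k_{in}\rangle_I>\langle k_{in}\rangle_E$: the inhibitory neurons must be the hubs. Plastic synapses are treated in Sec. IV B.

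To state the result, let $\Sigma f(\phi)=\sum_nf(\phi+nT)$, and set

$$\Theta_c^0=\frac{\Sigma\iota_c}{a(a-1)},\qquad\delta\rho_*=\partial_\phi\langle\rho_c\Theta^0_c\rangle_*.$$

To first order, these are the spike advance and the change of profile that the stimulus would produce in uncoupled neurons.

**Theorem.** *Assume (H), and let the network be in a regular balanced state for $t\le0$. Let the stimuli be smooth, uniformly in $c$, vanish outside a fixed interval $[0,t_1]$, and satisfy $\|I_c\|_{C^{16}}\le\eta$. Let $t_n^c(\phi)$ be the time of the $n$th later spike of a class-$c$ neuron that fired at $\phi\in(-T,0]$.*

*(a) If $\epsilon=0$ and $\eta$ is small enough, the solution exists for all times and*

$$|Y_\dagger(t)|\le C\eta(1+t)^{-2},\qquad t_n^c(\phi)=\phi+nT-\Theta_c(\phi)+O(\eta n^{-3/2}),$$

*with $\Theta_c=O(\eta)$. The network converges to a balanced state with profile*

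$$\rho_\infty=\rho+\frac{J_I\,\delta\rho_E-J_E\,\delta\rho_I}{J_I-J_E}+\theta_0\rho'+O(\eta^2),\tag{6}$$

*where the constant $\theta_0=O(\eta)$ is a global time shift.*

*(b) Fix $\beta<1/2$. If $\eta$ is small enough, then for any $\epsilon$ the solution exists while $1+t\le(\eta/|\epsilon|)^\beta$. During this time every spike stays within $C\eta$ of its unperturbed time. For any two classes with the same type and gain,*

$$t_n^{c'}(\phi)-t_n^c(\phi)=\Theta^0_c(\phi)-\Theta^0_{c'}(\phi)+O(\eta^2+\eta e^{-nT}).\tag{7}$$

*The constants do not depend on $\epsilon$, $t$ or $c$.*

At balance, then, the Kuramoto parameter of any subgroup stays within $O(\eta)$ of its initial value forever. By Eq. (6), the inhibitory population comes to copy the pattern written into the excitatory one. By Eq. (7), a stimulated neuron keeps its lead over an unstimulated twin throughout the stated time.

## IV. STABILIZING EFFECTS OF INHIBITORY HUBS

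### A. Linear response

Let $N_c$ be the spike count of class $c$, so that $N_c'=r_c$. Since $N_c=N_c\circ\sigma_c+1$, we have

$$\nabla N_c=1+\tilde r_c\ell_c,\qquad\tilde r_c(t)=\int_0^1r_c\big(t-T+\vartheta\ell_c(t)\big)\,d\vartheta.$$

Define the count mismatch $M$ and the fields $\xi,\zeta_\dagger$, all zero for $t\le0$, by

$$M'=\int r_c\,d\nu,\qquad\mathcal D\xi=M',\qquad X_\dagger=A_\dagger(\xi+\zeta_\dagger),$$

where $\mathcal D=\mathcal D(\partial_t)$. With $\lambda=1+1/\tau$, the exact equations become

$$\nabla M=\nabla(\xi'+\lambda\xi)+\frac1\tau\int_{t-T}^t\xi=\int\tilde r_c\ell_c\,d\nu,\tag{8}$$

$$\mathcal D\zeta_\dagger=\int r_c\alpha_c^\dagger\,d\nu+\epsilon\chi\int r_c(1+\alpha_c^\dagger)\,d\nu_1.\tag{9}$$

Linearizing about a regular state and adding sources $F,F_\dagger$, we obtain

$$\nabla M=V+F,\qquad\mathcal D\zeta_\dagger=-b_\dagger(S)V+F_\dagger,\tag{10}$$

$$V=-\frac{\rho}{a-1}(1-qS)(G\xi+J_I\zeta_I-J_E\zeta_E).$$

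**Lemma.** *Under (H), the solutions of Eq. (10) that vanish for $t\le0$ satisfy, on any interval $(0,t_*)$ and with $C$ independent of $t_*$,*

$$\|\xi\|_{L^2}+\sum_\dagger\|\zeta_\dagger\|_{L^2}\le C\Big(\|F\|_{H^1}+\sum_\dagger\|F_\dagger\|_{L^2}\Big).\tag{11}$$

*Proof.* By causality we may extend the sources to all times with comparable norms. Substitute $V=\nabla M-F$ in the equation for $\zeta_\dagger$ and eliminate $\zeta_\dagger$. Since $\rho$ commutes with $S$, this gives

$$\gamma_0^{-1}\Gamma M+PM=H,\qquad\gamma_0=\frac{G\rho}{a-1},$$

where $\|H\|_{H^1}$ is bounded by the right side of Eq. (11). An overbar will denote the mean over a period. The mean of $\gamma_0$ is $\bar\gamma$.

For large $\operatorname{Re}s$ and $|\operatorname{Im}s|\le\pi/T$, let $\varphi=\Sigma(e^{-st}M)$ and $h=\Sigma(e^{-st}H)$. Their Fourier coefficients $\varphi_n,h_n$ are $1/T$ times the Laplace transforms at $s_n=s+2\pi in/T$, and

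$$\gamma_0^{-1}\Gamma(s)\varphi+\sum_nP(s_n)\varphi_ne^{2\pi int/T}=h.\tag{12}$$

Put $\|\varphi\|_-^2=\sum_{n\ne0}|\varphi_n|^2/n^2$ and $\|h\|_+^2=\sum_n(1+n^2)|h_n|^2$. We claim that every solution of Eq. (12) obeys

$$|s||\varphi_0|+\|\varphi\|_-\le C\|h\|_+,\tag{13}$$

uniformly for $\operatorname{Re}s$ in any bounded interval $(0,s_{\max}]$.

Suppose first that $|s|\ge s_{\min}>0$. Take the inner product of Eq. (12) with $\varphi$. We have $\operatorname{Re}\Gamma\ge0$, and the Cauchy–Schwarz inequality gives $\overline{|\varphi|^2/\gamma_0}\ge|\varphi_0|^2/\bar\gamma$. The real part of the left side is therefore at least

$$\operatorname{Re}\,[\Gamma(s)/\bar\gamma+P(s)]\,|\varphi_0|^2+\sum_{n\ne0}\operatorname{Re}P(s_n)|\varphi_n|^2.$$

Condition (H) and compactness now give Eq. (13).

For small $|s|$, take instead the inner product with $\varphi-\varphi_0$. Since $1/\gamma_0$ is smooth, we get

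$$\|\varphi\|_-\le C(\|h\|_++|\Gamma\varphi_0|).$$

The mean of Eq. (12) reads

$$\Gamma\varphi_0\big[\,\overline{1/\gamma_0}+P/\Gamma\,\big]=h_0-\Gamma\,\overline{(\varphi-\varphi_0)/\gamma_0}.$$

The positive harmonic function $\operatorname{Re}[\Gamma/\bar\gamma+P]$ vanishes at $s=0$, so by Hopf's lemma its normal derivative there is positive. As $\Gamma'(0)>0$, this means

$$1/\bar\gamma+P'(0)/\Gamma'(0)>0.\tag{14}$$

Since $\overline{1/\gamma_0}\ge1/\bar\gamma$, the bracket stays away from zero. Hence $|\Gamma\varphi_0|\le C(\|h\|_++|s|\|\varphi\|_-)$, and Eq. (13) follows when $s_{\min}$ is small.

For $\operatorname{Re}s>0$ the operator in Eq. (12) is invertible plus compact, and it is injective by Eq. (13). It is thus invertible, and $\varphi$ continues analytically to this half-plane. Equation (13) bounds the transforms of $\xi=\mathcal D^{-1}M'$ and of $\mathcal D^{-1}\nabla M$. The Paley–Wiener theorem then gives Eq. (11). ∎

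### B. The TUM parameters

We now check (H) for the values used in Ref. [2]:

$$a=1.3,\quad g=30,\quad\tau=0.2,\quad\tau_r^E=26.6,\quad\tau_r^I=3.4,\quad\tau_f=33.25,\quad U=0.5.$$

There $k_{in}=k_{out}$ is Gaussian with standard deviation $10$, and with mean $100$ for excitatory and $100+\Delta$ for inhibitory neurons. We truncate the Gaussians at five standard deviations.

**Condition (H) holds for all $0\le\Delta\le300$.** This range includes the main case of Ref. [2], $\Delta=250$.

A time $t$ after release, the fraction of resources that has not recovered is

$$\mathcal K(t)=\frac{\tau_re^{-t/\tau_r}-\tau e^{-t/\tau}}{\tau_r-\tau}.$$

Successive releases $\mathcal A_n$ therefore obey $\mathcal A_n/u_n+\sum_{j\ge1}\mathcal A_{n-j}\mathcal K(t_n-t_{n-j})=1$. Let $\varpi=(1-U)e^{-T/\tau_f}$. In a periodic train $u=U$ for $\dagger=E$ and $u=Ue^{-T/\tau_f}/(1-\varpi)$ for $\dagger=I$. Linearizing, we find

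$$A=\Big[\frac1u+\sum_{j\ge1}\mathcal K(jT)\Big]^{-1},\qquad b(z)=-\frac{u\sum_{j\ge1}\mathcal K'(jT)\frac{1-z^j}{1-z}+\frac{1}{\tau_f(1-\varpi z)}}{1+u\sum_{j\ge1}\mathcal K(jT)z^j}.$$

The term containing $\tau_f$ is present only for $\dagger=I$.

All these sums are geometric. With $T=1.46634$ and $q=3/13$, they give $A_E=0.05056$, $A_I=0.32674$ and

$$b_E\simeq\frac{0.3342}{1-0.4696z},\qquad b_I\simeq\frac{1}{1-0.0165z}\Big[0.5015+\frac{0.00515z}{1-0.4784z}\Big].\tag{15}$$

Apart from rounding, Eq. (15) omits only terms proportional to $e^{-T/\tau}=q^5$. We measure them in the submultiplicative norm $\|b\|=\sum_j(2j+1)|b_j|$. After the factor $1-e^{-T/\tau_r}z$ is cleared, their norms are bounded as follows.

| Target | Numerator | Denominator |
|---|---|---|
| $I$ | $5.6\times10^{-4}$ | $2.4\times10^{-4}$ |
| $E$ | $5\times10^{-5}$ | $2\times10^{-5}$ |

Each formula in Eq. (15) is therefore accurate to $10^{-3}$ in this norm.

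With $\varrho=1+\Delta/100$, the couplings are

$$J_I=2.451(1+\varrho)(1+0.01/\varrho^2),\qquad J_E=0.383(1+1/\varrho).$$

Thus $J_E\le0.155J_I$ and $G\ge0.845J_I$. Let $b_E^\circ$ be the fraction displayed for $b_E$ in Eq. (15). Then

$$Gb=\tilde b-J_Eb_E^\circ,\qquad\sum_j|\tilde b_j|\le0.522J_I,\qquad\|\tilde b\|\le0.578J_I.$$

*High frequencies.* Let $\operatorname{Re}s\ge0$ and $|\operatorname{Im}s|\ge\pi/T>2.14$. The bounds above give $|(1-z)b|<1.5$. The number $\mathcal D/s=s+6+5/s$ has real part at least $6$ and imaginary part at most $|s|$ in modulus. Hence

$$|\mathcal D|\operatorname{Re}P\ge\frac{6|s|}{\sqrt{36+|s|^2}}-1.5>0.5,$$

which gives the second inequality in (H).

*Low frequencies.* Let $s=i\omega$ with $0<\omega\le\pi/T<\sqrt5$. Put $d=|1-z|\le\omega T$ and $B=(1-z)Gb$. Then

$$G|\mathcal D|^2\operatorname{Re}P=6G\omega^2-(5-\omega^2)\operatorname{Re}B-6\omega\operatorname{Im}B.$$

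The real and imaginary parts of $(1-z)b_E^\circ$ are nonnegative, so dropping this part of $B$ gives a lower bound. The remaining part $(1-z)\tilde b$ has imaginary part at most $0.522J_Id$ and real part at most $\|\tilde b\|d^2/2$, both in modulus. Since $G/T>0.522J_I$ and $\omega\ge d/T$,

$$G|\mathcal D|^2\operatorname{Re}P\ge d^2\Big[\frac{6G}{T^2}-\frac{3.132J_I}{T}-1.445J_I\Big]\ge-d^2(0.80J_I+2.80J_E).$$

On the other hand, $\operatorname{Re}\Gamma=(1+q)d^2/(2|1-qz|^2)$. Using $|1-qz|^2\le(1-q)^2(1+\omega^2)$ and $|\mathcal D|^2\ge25(1+\omega^2)$, we find

$$G|\mathcal D|^2\operatorname{Re}\Gamma/\bar\gamma\ge\frac{25T(a-1)(1+q)}{2(1-q)^2}\,d^2>11.43\,d^2.$$

The quantity $0.80J_I+2.80J_E$ is convex in $\varrho$. It is below $6.2$ at $\Delta=0$ and below $11.2$ at $\Delta=300$.

Thus $\operatorname{Re}[\Gamma/\bar\gamma+P]>0$ on the whole imaginary axis except at $s=0$. The minimum principle for bounded harmonic functions extends the inequality to the half-plane, and (H) is proved.

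## V. RESPONSE TO AN EXTERNAL STIMULUS

We now prove the theorem. While the inputs are small, $\sigma_c(t)$ is a smooth function of $t$, $Z_c(t)$ and the past, and $r_c=\sigma_c'\,r_c\circ\sigma_c$. On each interval of length $T/2$ the fields then solve a smooth ordinary differential equation. A unique smooth solution exists for as long as it stays small, so an a priori bound suffices.

### A. Weighted norms

Set $m=16$ and $p=2/\beta-1$. It is enough to consider $3<p\le4$, and for part (a) we take $p=4$. Let $t_*$ satisfy $|\epsilon|(1+t_*)^{(p+1)/2}\le\eta$. For a large constant $L$ and $0\le j\le m$, define

$$w_j=(1+t/L)^{\min(p,\,m-j)},\qquad\|f\|_j^2=\int_0^{t_*}w_jf^2\,dt.$$

Delays, and causal convolutions with exponentially decaying kernels, are bounded in these norms uniformly in $L$.

Let $|f|_j(t)$ be the $H^j$ norm on $(t-T,t)$. Put

$$\mathcal N_j=\sum_{i\le j}\Big(\|\xi^{(i)}\|_i+\sum_\dagger\|\zeta_\dagger^{(i)}\|_i\Big),$$

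$$\mathcal N=\mathcal N_m+\sup_{t\le t_*}|\xi^{(m+1)}|_0(t)+\sum_\dagger\|\zeta_\dagger^{(m+1)}\|_m.$$

Assuming $\mathcal N\le\delta$, with $\eta\le\delta$ and $\delta$ small depending on $L$, we shall prove

$$\mathcal N\le\mathcal R:=CL^{-1/2}\delta+C_L(\delta^{3/2}+\eta).\tag{16}$$

The constants may change from line to line. Only $C_L$ depends on $L$, and neither constant depends on $t_*$ or $c$.

Once Eq. (16) is known, we fix $L$ so that $CL^{-1/2}\le1/4$ and take $\delta=4C_L\eta$. For small $\eta$ this gives $\mathcal N\le3\delta/4$. By continuity, the bound then holds for every admissible $t_*$.

### B. Estimates for one class

Let $\mathcal E(t)$ be the supremum of the $C^{11}$ norms of $\xi$, $\zeta_\dagger$ and the $\iota_c$ on $[t-3T,t]$. Let $\sum_t$ run over the times $t_*-nT\ge0$. Since $w_{12}=w_0$ and $p>3$, the Sobolev and Cauchy–Schwarz inequalities give

$$\sum_tw_0\mathcal E^2\le C\delta^2,\qquad\mathcal E\le C\delta w_0^{-1/2},\qquad\sum_t(1+t)\mathcal E\le C_L\delta.\tag{17}$$

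When a product or composition is differentiated at most $m+1$ times, at most one factor in each term carries more than nine derivatives. We bound that factor in $L^2$ and the others in the supremum norm.

*Interspike intervals.* The middle expression in Eq. (4) depends on $\ell_c$ with a derivative of order $\delta$. Differentiating and solving for the highest derivative of $\ell_c$, we obtain

$$|\ell_c|_j\le C\|Z_c\|_{H^j(t-3T,t)}\quad(j\le m+1),\qquad|Q_c|_m\le C\delta\mathcal E.\tag{18}$$

For the second bound we used $Z_c\circ\sigma_c-SZ_c=\ell_c\int_0^1Z_c'(t-T+\vartheta\ell_c)\,d\vartheta$.

*Synapses.* Choose a vector norm in which the Jacobian of $\Phi$ is a contraction, and differentiate Eq. (5) $j$ times. Composition with $\sigma_c$ changes a weighted norm by a factor at most $1+O(\delta+1/L)$. The highest derivative of $\mathbf x_c$ on the right can therefore be absorbed on the left.

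Induction on $j$, first in the supremum norm for $j\le11$ and then in the weighted norms, gives

$$\|\partial_t^j\alpha_c^\dagger\|_j\le C\sum_{i\le j}\|\ell_c^{(i)}\|_j\quad(j\le m),\qquad\|\alpha_c^\dagger+b_\dagger(S)\ell_c\|_0\le C\delta^2.\tag{19}$$

The second bound follows by subtracting the linearized recursion from Eq. (5).

*Rates.* The displacements $d_n(\phi)=t_n^c(\phi)-\phi-nT$ satisfy

$$d_n=-\sum_{k=1}^n\ell_c\circ t_k^c.\tag{20}$$

The images $\mathcal W_k$ of $(-T,0]$ under the maps $t_k^c$ tile the time axis. The chain rule gives

$$\|\ell_c\circ t_k^c\|_{H^j}\le C\big(\|\ell_c\|_{H^j(\mathcal W_k)}+\mathcal E\|d_k\|_{H^j}\big).$$

By Eq. (17) and the discrete Gronwall inequality, applied first at low orders, $\|d_n\|_{H^j}\le C\sum_{k\le n}\|\ell_c\|_{H^j(\mathcal W_k)}$.

On $\mathcal W_n$ we have $N_c=N_c^0\circ(t_n^c)^{-1}+n$, where $N_c^0$ is the unperturbed count. Differentiating this identity and applying Cauchy–Schwarz to the sum over $k$, we find

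$$|r_c-\rho_c|_j+|\tilde r_c-\rho_c|_j\le C_L\delta\,g_j(t).\tag{21}$$

Here $g_j=1$ for $j\le m-3$, and

$$g_{m-2}=\sqrt{\ln(2+t)},\qquad g_{m-1}=\sqrt{1+t},\qquad g_m=1+t.$$

Because $p>3$, these functions satisfy

$$w_jg_{j+1}^2\le C_Lw_0\qquad(j<m).\tag{22}$$

Finally, define the instantaneous gain

$$\gamma=-\frac1{a-1}\int\kappa_cA_*\tilde r_c\,d\nu.$$

The difference $\gamma-\gamma_0$ obeys the bound (21), so $\gamma$ stays positive and bounded away from zero. The relation $r_c=\sigma_c'\,r_c\circ\sigma_c$ also gives $|\nabla\gamma|\le C\mathcal E$.

### C. The lowest order

Write Eqs. (8) and (9) in the form (10). By Eqs. (18), (19) and (21), the sources satisfy

$$\|F\|_0+\|F'\|_0+\sum_\dagger\|F_\dagger\|_0\le C_L(\delta^2+\eta).$$

The imbalance contributes at most $C|\epsilon|(1+t_*)^{(p+1)/2}\le C\eta$ to this bound.

Now apply the lemma to $\sqrt{w_0}\,\xi$ and $\sqrt{w_0}\,\zeta_\dagger$. Commuting the weight through the equations adds sources of size at most $C\mathcal N_2/L$. We conclude that $\mathcal N_0\le\mathcal R$.

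### D. Higher orders

Write $\hat\xi=(\xi+S\xi)/2$, $\gamma_1=(1-q)\gamma$ and $\mu=\lambda+(1+q)\gamma/2$. Equation (8) becomes

$$\nabla\xi'+\mu\nabla\xi+\gamma_1\hat\xi=R,\tag{23}$$

$$R=-\frac1\tau\int_{t-T}^t\xi+\int\tilde r_c\Big[\frac{1-qS}{a-1}(\kappa_cA_*\zeta_*+\iota_c)+Q_c\Big]d\nu.$$

Fix $1\le j\le m$, and call a function $f$ *controlled* if $\|f\|_j\le C\mathcal N_{j-1}+\mathcal R$. The following functions are controlled.

1. The derivatives of $\xi,\zeta_\dagger,\ell_c,\alpha_c^\dagger$ up to order $j-1$, of $Q_c$ up to order $m$, and of $\iota_c$ up to order $m+1$. This follows from Eqs. (17)–(19).

2. Products of a derivative of $r_c-\rho_c$ or $\tilde r_c-\rho_c$, of order at most $\min(j+1,m)$, with a derivative of order at most four of a function in item 1. This follows from Eqs. (17), (21) and (22). In all other products below, the rates carry at most twelve derivatives and are bounded coefficients.

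3. The derivatives of $\zeta_\dagger$ up to order $j+1$. Indeed, the right side of Eq. (9) is controlled up to order $j-1$, and $\mathcal D^{-1}$ gains two derivatives.

4. The differences $\nabla\xi^{(i)}$ for $i\le j$. To see this, differentiate Eq. (23) at most $j-1$ times.

5. The derivatives of $R$ up to order $\min(j+1,m)$. This follows from items 1–4, because $\partial_t^i\int_{t-T}^t\xi=\nabla\xi^{(i-1)}$.

Put $W=\hat\xi^{(j-1)}$. Differentiate Eq. (23) $j$ times, and subtract $\mu$ times its derivative of order $j-1$. The result is

$$\nabla\xi^{(j+1)}+\gamma_1W'+(j\gamma_1'-\mu\gamma_1)W=f.\tag{24}$$

The function $f$ is a linear combination of $R^{(j)}$, $R^{(j-1)}$, the $\nabla\xi^{(i)}$ with $i\le j-1$, and the $\hat\xi^{(i)}$ with $i\le j-2$. Its coefficients contain at most $j$ derivatives of $\gamma$.

For $j<m$, both $f$ and $f'$ are controlled, and we put $f_1=f$ and $f_2=0$. For $j=m$, let $f_2$ collect the terms containing $Q_c^{(m)}$ or $(\tilde r_c-\rho_c)^{(m)}$, and let $f_1=f-f_2$. Then $f_1$ and $f_1'$ are controlled, and

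$$\sum_t|f_2|_0\le C_L\delta\sum_t(1+t)\mathcal E\le C_L\delta^2.$$

Multiply Eq. (24) by $\psi W''$, where $\psi=w_j\gamma_1^{-2j-1}$, and integrate up to a time $t\le t_*$. The first term is $\frac12\psi\nabla[(\xi^{(j+1)})^2]$. We integrate the other two by parts. The exponent in $\psi$ is chosen so that the terms in $\gamma_1'W'^2$ cancel. With $K=\psi(j\gamma_1'-\mu\gamma_1)$, we obtain

$$\begin{aligned}&\frac12\int_{t-T}^t\psi\,(\xi^{(j+1)})^2+\frac12(\psi\gamma_1W'^2)(t)+\int_0^t\psi\mu\gamma_1W'^2\\&\quad=\frac12\int_0^{t-T}[\psi(\cdot+T)-\psi]\,(\xi^{(j+1)})^2+\frac12\int_0^tw_j'\gamma_1^{-2j}W'^2\\&\qquad+\big[(\psi f_1-KW)W'\big](t)+\int_0^t\big[K'W-(\psi f_1)'\big]W'+\int_0^t\psi f_2W''.\end{aligned}\tag{25}$$

The left side is positive because $\mu$ and $\gamma_1$ are positive. We bound the five terms on the right in turn.

- *First term.* For $j<m$, the bounds on $\nabla\gamma$ and $\mathcal E$ give $|\psi(\cdot+T)-\psi|\le C(L^{-1}+\delta)w_{j+1}$. The term is then at most $C(L^{-1}+\delta)\delta^2$. For $j=m$ the weight is constant, and the term is at most $C\delta^2\sum_t\mathcal E\le C_L\delta^3$.

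- *Second term.* Since $w_j'\le4w_j/L$, it is absorbed on the left.

- *Third and fourth terms.* We use Young's inequality, together with $w_jf_1^2\le C(\|f_1\|_j^2+\|f_1'\|_j^2)$ and $w_jW^2\le C\|W\|_j(\|W\|_j+\|W'\|_j)$. These terms are at most a small multiple of $\|W'\|_j^2+w_jW'^2(t)$, plus squared norms of controlled functions.

- *Fifth term.* It is at most $C\delta\sum_t|f_2|_0\le C_L\delta^3$.

Taking $t=t_*$ shows that $W'$ is controlled. Since $\xi^{(j)}=W'+\frac12\nabla\xi^{(j)}$, items 3 and 4 give

$$\mathcal N_j\le C\mathcal N_{j-1}+\mathcal R.$$

For $j=m$, Eq. (25) at arbitrary $t$ also bounds $|\xi^{(m+1)}|_0(t)$, and item 3 bounds $\zeta_\dagger^{(m+1)}$. Induction from $\mathcal N_0\le\mathcal R$ proves Eq. (16).

### E. Reading out the memory

We now know that $\mathcal N\le C\eta$. Equations (17) and (20) give $|d_n|\le C\eta$. Replacing $t_k^c(\phi)$ by $\phi+kT$ in Eq. (20), and dropping $Q_c$, costs at most $C\eta\sum_t\mathcal E\le C\eta^2$. Therefore

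$$d_n(\phi)=-\frac1{a-1}\sum_{k=1}^n\big[(1-qS)Z_c\big](\phi+kT)+O(\eta^2).\tag{26}$$

For two classes of the same type and gain, the fields cancel in the difference of Eq. (26). Since $1-q=1/a$ and $\iota_c$ decays as $e^{-t}$, we obtain Eq. (7). This proves part (b).

Now let $\epsilon=0$ and $p=4$, so that $t_*$ is arbitrary. Equation (17) gives the decay of $Y_\dagger$. It also shows that $d_n$ converges, with its first few derivatives, to a limit $-\Theta_c$, with error $O(\eta n^{-3/2})$. The rates therefore become periodic. Because $M'=\mathcal D\xi\to0$, the limit is a balanced state, and $M$ tends to a constant $M_\infty$.

Summing Eqs. (8) and (9) over periods and using Eq. (19), we find

$$\mathcal D\Sigma\zeta_\dagger=-b_\dagger(1)M_\infty+O(\eta^2)$$

in $L^2(0,T)$. Hence $\Sigma\zeta_\dagger$ is constant up to $O(\eta^2)$ in $C^1$.

Equation (26) also holds after one derivative in $\phi$. Averaging it over each population gives

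$$\langle\rho_c\Theta_c\rangle_*=\langle\rho_c\Theta_c^0\rangle_*+\frac{2J_*\rho}{a(a-1)}\,\Sigma(\xi+\zeta_*)+O(\eta^2).$$

For either population, the derivative of the left side is $\rho_\infty-\rho+O(\eta^2)$. Take $J_I$ times the excitatory equation minus $J_E$ times the inhibitory one. This eliminates $\Sigma\xi$, and differentiating gives Eq. (6). ∎

For $\Delta=250$ we have $J_I/G\simeq1.05$. To first order, a weak pattern written into the excitatory population is thus stored with a slight amplification.

## VI. BEYOND THE STABLE REGIME

Two linear calculations show that the sign of $G$ matters and that the time scale $|\epsilon|^{-1/2}$ is present in the dynamics.

*Weak hubs.* For the uniform profile, the characteristic equation is $\Gamma+\bar\gamma P=0$. By Rouché's theorem it has a root $s=2\pi in/T+O(1/n)$ for every large $n$. At this root $1/P=s+\lambda+O(1/n)$, while

$$\frac1\Gamma=\frac{1+q}2+\frac{1-q}2\,\frac{1+z}{1-z}.$$

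Taking real parts, we find that these roots are unstable whenever $-2\lambda/(1+q)<\bar\gamma<0$. The assumption $G>0$ therefore cannot be dropped. For $G>0$ the same roots have real parts of order $-n^{-2}$, so there is no spectral gap, as for splay states [6].

*Excess inhibition.* Assume (H), give each population a single positive gain, and let $\int F\,d\nu_1=(\langle F\rangle_E+\langle F\rangle_I)/2$. By the implicit function theorem, the uniform state continues to a stationary state whose two periods satisfy

$$T_E-T_I=\Lambda\epsilon+O(\epsilon^2),\qquad\Lambda=\frac{2\tau\bar\gamma/a}{1+\bar\gamma P'(0)/\Gamma'(0)}.$$

Equation (14) shows that $\Lambda>0$.

Let $C_1=(1-q)/[T(a-1)]$, and perturb the spike counts by $n_*e^{st}$. Let $\epsilon\uparrow0$, and let $\omega$ be the multiple of $2\pi/T_E$ nearest to $(C_1G/\Lambda|\epsilon|)^{1/2}$. Put $s=i\omega+\Omega/(i\omega T)$. Then

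$$s(1-e^{-sT_E})\to\Omega,\qquad s(1-e^{-sT_I})\to\Omega-C_1G.$$

The fields satisfy $sX_\dagger\to A_\dagger(n_E-n_I)/2$. The linearized equations therefore converge, locally uniformly in $\Omega$, to

$$\Omega\,n_E=C_1J_E(n_E-n_I),\qquad(\Omega-C_1G)\,n_I=C_1J_I(n_E-n_I).$$

Their determinant is $\Omega^2+C_1^2J_EG$. By Hurwitz's theorem, the stationary state has an unstable mode with

$$\operatorname{Re}s\sim T^{-1}\sqrt{C_1J_E\Lambda|\epsilon|}.$$

This is a two-stream instability, caused by the slow drift of one population through the other. Fine ripples grow on the time scale $|\epsilon|^{-1/2}$, the same scale that part (b) of the theorem approaches.

## VII. CONCLUSION AND PERSPECTIVES

We have shown that the long memory found in Ref. [2] becomes permanent at balance for weak stimuli. The balanced network holds an arbitrary smooth positive firing profile, and the inhibitory neurons cancel the recurrent field by reproducing that profile. The stored change is given by Eq. (6). The memory time diverges as the imbalance vanishes, with any exponent below $1/2$.

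The proof has definite limits:

- It concerns the continuum HMF equations, not finite graphs.
- It covers weak smooth stimuli and regular states. It does not cover the fully synchronous state or the forced firing of excitatory neurons used in Ref. [2].
- Condition (H) is sufficient, and we have verified it for the TUM parameters only up to $\Delta=300$.
- We have not proved a matching upper bound on the memory time. The instability of Sec. VI acts on fine scales, and coarse features of a pattern may outlive it.

A natural next step is to determine how finite-degree fluctuations move the network along the family of balanced states.

## References

[1] P. Bonifazi *et al.*, Science **326**, 1419 (2009).

[2] E. Bertolotti, R. Burioni, M. di Volo, and A. Vezzani, Phys. Rev. E **95**, 012308 (2017).

[3] M. Tsodyks, A. Uziel, and H. Markram, J. Neurosci. **20**, RC50 (2000).

[4] M. di Volo, R. Burioni, M. Casartelli, R. Livi, and A. Vezzani, Phys. Rev. E **93**, 012305 (2016).

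[5] L. F. Abbott and C. van Vreeswijk, Phys. Rev. E **48**, 1483 (1993).

[6] S. Olmi, A. Politi, and A. Torcini, arXiv:1201.6594 and arXiv:1311.2731.

[7] Q. Cormier, E. Löcherbach, and V. Schmutz, arXiv:2607.16017.

[8] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).

[9] S. Lim and M. S. Goldman, Nat. Neurosci. **16**, 1306 (2013).

[10] G. Zames and P. L. Falb, SIAM J. Control **6**, 89 (1968); J. C. Willems, *The Analysis of Feedback Systems* (MIT Press, 1971).

[11] T. Hosono and S. Kawashima, Math. Models Methods Appl. Sci. **16**, 1839 (2006).

[12] T. M. Elgindi, Arch. Ration. Mech. Anal. **225**, 573 (2017).
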